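# A short proof of Gekeler's product formula for Drinfeld discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekeler expanded the discriminant forms $\Delta_{\mathfrak n}$ of rank $r\ge2$, over an arbitrary coefficient ring, as infinite products along the boundary divisors. He expressed their vanishing orders through partial zeta values at $s=1-r$. We prove both results in full generality by computing the leading coefficient of one additive polynomial in two ways.

## 1. The theorem

Let $K$ be a global function field with constant field $\mathbb F_q$. Let $\infty$ be a place of any degree, $A$ the ring of functions regular away from $\infty$, and $C$ the completed algebraic closure of $K_\infty$.

The letter $\mathfrak b$ always denotes a nonzero ideal of $A$. Put $|\mathfrak b|=\#(A/\mathfrak b)=q^{\deg\mathfrak b}$, extend this multiplicatively to fractional ideals, and normalize the absolute value of $C$ by $|a|=|aA|$. Write $\sim$ for equality in $\operatorname{Pic}(A)$. The partial zeta function
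$$\zeta_{(\mathfrak c)}(s)=\sum_{\mathfrak b\sim\mathfrak c}|\mathfrak b|^{-s}\qquad(\operatorname{Re}s>1)$$
is a rational function of $q^{-s}$, with poles only on $\operatorname{Re}s=1$. A prime on a sum or product means that the zero index is omitted.

### Exponentials and discriminants

Let $H\subset C$ be an $\mathbb F_q$-subspace that is *discrete*, meaning that it meets every ball in a finite set. Put
$$e_H(w)=w\prod_{h\in H}{}'\,(1-w/h).$$
We use two textbook facts ([Go, Ch. 4], [BBP, §2]).

**(E1)** The product converges in any order. The function $e_H$ is entire, $\mathbb F_q$-linear and surjective, with kernel $H$. For $a\in C^*$ we have $e_H(aw)=a\,e_{a^{-1}H}(w)$.

**(E2)** If $H\subset H_1$ has finite index, then $e_{H_1}=P\circ e_H$ for the $\mathbb F_q$-linear polynomial
$$P(X)=X\prod_{x\in H_1/H}{}'\,(1-X/e_H(x)).$$
Indeed, both sides have the same simple zeros and derivative $1$.

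The polynomial $P$ has degree $[H_1:H]$. Substituting $x\mapsto-x$ shows that its leading coefficient is
$$D(H_1/H)=\prod_{x\in H_1/H}{}'\,e_H(x)^{-1}.\tag{1}$$

For an $A$-lattice $L\subset C$, let $\phi^L_{\mathfrak b}$ be the polynomial $P$ of the inclusion $L\subset\mathfrak b^{-1}L$. Its leading coefficient is the *discriminant* $\Delta_{\mathfrak b}(L)=D(\mathfrak b^{-1}L/L)$. For $0\ne n\in A$ one puts $\Delta_n=n\Delta_{nA}$.

### The boundary

Let $r\ge2$, and let $Y\subset K^r$ be a projective $A$-module of rank $r$. Drinfeld's space $\Omega^r$ consists of the vectors $\omega\in C^r$ with $K_\infty$-independent entries and last entry $1$. The *discriminant form* is $\Delta_{\mathfrak n}(\omega)=\Delta_{\mathfrak n}(Y\omega)$. It has weight $|\mathfrak n|^r-1$ for $\mathrm{GL}(Y)$.

A boundary divisor of $\mathrm{GL}(Y)\backslash\Omega^r$ comes from a hyperplane $U\subset K^r$. It is labelled by the class $(\mathfrak a)$ of the fractional ideal $\mathfrak a\cong Y/(Y\cap U)$. This quotient is projective, so we may choose coordinates in which $U=0\oplus K^{r-1}$ and $Y=\mathfrak a\oplus Y'$. Write $\omega=(z,\omega')$ with $\omega'\in\Omega^{r-1}$, and put
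$$\Lambda=Y'\omega',\qquad L=Y\omega=\mathfrak az\oplus\Lambda,\qquad M=\mathfrak a^{-1}\Lambda,\qquad t=\frac1{e_M(z)},\qquad u=t^{q-1}.$$
As in [G25, §10.1], the vanishing order $\operatorname{ord}_{(\mathfrak a)}$ of a form is the order of its expansion in $u$. Section 4.1 checks independently that this is the geometric order.

Finally, define the reciprocal polynomials
$$S_{\mathfrak b}(t)=\frac{t^{|\mathfrak b|^{r-1}}\,\phi^M_{\mathfrak b}(1/t)}{\Delta_{\mathfrak b}(M)}=\prod_{x\in\mathfrak b^{-1}M/M}{}'\,\bigl(1-e_M(x)\,t\bigr).\tag{2}$$
Their coefficients are holomorphic functions of $\omega'$.

**Theorem** (Gekeler [G25, Theorems 10.3 and 10.13]). *Let $\mathfrak n$ be a nonzero proper ideal of $A$. Then*
$$\kappa=\zeta_{(\mathfrak n\mathfrak a^{-1})}(1-r)-|\mathfrak n|^r\,\zeta_{(\mathfrak a^{-1})}(1-r)$$
*is a positive integer, and along the boundary divisor $(\mathfrak a)$ we have*
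$$\Delta_{\mathfrak n}(\omega)=c(\omega')\,u^{\kappa}\left(\frac{\prod_{\mathfrak b\sim\mathfrak a^{-1}}S_{\mathfrak b}(t)^{|\mathfrak n|^r}}{\prod_{\mathfrak b\sim\mathfrak n\mathfrak a^{-1}}S_{\mathfrak b}(t)}\right)^{q-1}.\tag{3}$$
*Both products converge formally to power series in $u$ with constant term $1$. Over each affinoid of $\Omega^{r-1}$ they converge uniformly for small $|t|$.*

*The function $c$ is given by the finite product (10) below. It is holomorphic and nowhere zero on $\Omega^{r-1}$, and it is a meromorphic modular form for $\mathrm{GL}(Y')$ of weight $|\mathfrak n|^r-1-(q-1)\kappa$.*

*In particular $\operatorname{ord}_{(\mathfrak a)}\Delta_{\mathfrak n}=\kappa$. For nonconstant $n\in A$ this reads $\operatorname{ord}_{(\mathfrak a)}\Delta_n=(1-|n|^r)\,\zeta_{(\mathfrak a^{-1})}(1-r)$.*

## 2. Previous work and what is new

The rank $2$ case goes back to Gekeler [G85, G86]. For $A=\mathbb F_q[T]$ in any rank, Kapranov [K] studied the cuspidal divisors and Basson [B] proved (3). The orders of the $\Delta_n$ for general $A$ were announced in [G00].

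To my knowledge, the only previous proof of the full theorem is in [G25]. Two related results are Wei's Kronecker limit formula [W], which computes absolute values of discriminants, and Gekeler's regularized products over the whole period lattice [G24].

The proofs in [G85], [B] and [G25] write $\Delta_{\mathfrak n}^{-1}$ as a product of division forms, expand each factor as an infinite product, and regroup. In general this takes three stages [G25, §§8–10].

1. Each division form is expanded in a parameter $t_{\mathfrak n}$ of level $\mathfrak n$. This uses zeta functions of cosets and an estimate on the Bruhat–Tits building.
2. The orders are added, using distribution relations, and divided by a ramification index.
3. The product is rearranged and converted back to $t$ by a second calculation with four cases.

**The proof given here is new; the theorem is Gekeler's.** We approximate $L$ by the groups $Vz\oplus\Lambda$, where $V\subset\mathfrak a$ is a finite $\mathbb F_q$-space. These are not $A$-modules in general, but they contain the rank $r-1$ lattice $\Lambda$ with *finite index*. The rule for the leading coefficient of a composite polynomial therefore links the two ranks. It gives the finite identity (7), which already has the shape of (3) and replaces all three stages. The order, the leading coefficient and the product are all read off from it. No result of [G25] is used.

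The remaining ingredients have precedents. The rule (4) appears for lattices of equal rank in [G24]. Truncation by size is used in [G86] and [G24]. The root bound in Step 4 follows the idea of [B, Lemma 6], with cocompactness used as in [G25, Lemma 2.7].

## 3. Proof of the theorem

For inclusions $H\subset H_1\subset H_2$ of finite index, the polynomials of (E2) compose. Comparing leading coefficients gives
$$D(H_2/H)=D(H_2/H_1)\,D(H_1/H)^{[H_2:H_1]}.\tag{4}$$

### Step 1. A finite identity

Put $\tilde{\mathfrak a}=\mathfrak n^{-1}\mathfrak a$, $\tilde\Lambda=\mathfrak n^{-1}\Lambda$ and $\tilde L=\mathfrak n^{-1}L$. Choose a set $R$ of representatives of $\tilde{\mathfrak a}/\mathfrak a$, each of least absolute value in its class. Thus $\#R=|\mathfrak n|$.

For a real number $B\ge B_0:=\max_{x\in R}|x|$, consider the finite $\mathbb F_q$-spaces
$$V=\{a\in\mathfrak a:|a|\le B\},\qquad \tilde V=\{a\in\tilde{\mathfrak a}:|a|\le B\}.$$
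Every element of $\tilde{\mathfrak a}$ is uniquely $x+a$ with $x\in R$ and $a\in\mathfrak a$. The ultrametric inequality gives
$$\tilde V=R+V,\qquad |x+a|=|a|\quad\text{for }x\in R,\ a\in\mathfrak a\setminus V.\tag{5}$$

Now consider the square of finite-index inclusions
$$\begin{array}{ccl}\tilde\Lambda&\subset&\tilde L_B:=\tilde Vz\oplus\tilde\Lambda\\ \cup&&\ \cup\\ \Lambda&\subset&L_B:=Vz\oplus\Lambda.\end{array}$$
By (5), the natural map $\tilde L_B/L_B\to\tilde L/L$ is an isomorphism of groups of order $|\mathfrak n|^r$, and one set of representatives serves for all $B$. The groups $L_B$ exhaust $L$, so $e_{L_B}\to e_L$ pointwise. Hence (1) gives
$$\Delta_{\mathfrak n}(\omega)=\lim_{B\to\infty}D(\tilde L_B/L_B).\tag{6}$$

Compute $D(\tilde L_B/\Lambda)$ by (4), going around the square in both ways:
$$D(\tilde L_B/L_B)\,D(L_B/\Lambda)^{|\mathfrak n|^r}=D(\tilde L_B/\tilde\Lambda)\,\Delta_{\mathfrak n}(\Lambda)^{\#\tilde V}.$$
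Inserting (1) for the two horizontal inclusions, we obtain
$$\boxed{\;D(\tilde L_B/L_B)=\Delta_{\mathfrak n}(\Lambda)^{\#\tilde V}\;\frac{\prod'_{a\in V}e_\Lambda(az)^{|\mathfrak n|^r}}{\prod'_{a\in\tilde V}e_{\tilde\Lambda}(az)}\;}\tag{7}$$

### Step 2. The identity in terms of $t$

Let $0\ne a\in\mathfrak a$ and $\mathfrak b=a\mathfrak a^{-1}$. Then $a^{-1}\Lambda=\mathfrak b^{-1}M$, so (E1), (E2) and (2) give
$$e_\Lambda(az)=a\,\phi^M_{\mathfrak b}(1/t)=a\,\Delta_{\mathfrak b}(M)\,t^{-|\mathfrak b|^{r-1}}S_{\mathfrak b}(t).\tag{8}$$
Since $\tilde{\mathfrak a}^{-1}\tilde\Lambda$ also equals $M$, the same formula holds for $e_{\tilde\Lambda}(az)$, with $0\neq a\in\tilde{\mathfrak a}$, $\mathfrak b=a\tilde{\mathfrak a}^{-1}$ and *the same parameter $t$*.

The map $a\mapsto a\mathfrak a^{-1}$ is $(q-1)$-to-one from $\mathfrak a\setminus\{0\}$ onto the ideals $\mathfrak b\sim\mathfrak a^{-1}$. Let $I$ be the image of $V\setminus\{0\}$. Likewise let $\tilde I$ be the image of $\tilde V\setminus\{0\}$ under $a\mapsto a\tilde{\mathfrak a}^{-1}$. Then (7) becomes
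$$D(\tilde L_B/L_B)=c_B\,u^{\kappa_B}\left(\frac{\prod_{\mathfrak b\in I}S_{\mathfrak b}(t)^{|\mathfrak n|^r}}{\prod_{\mathfrak b\in\tilde I}S_{\mathfrak b}(t)}\right)^{q-1},\tag{9}$$
where
$$c_B=\Delta_{\mathfrak n}(\Lambda)^{\#\tilde V}\;\frac{\prod'_{a\in V}\bigl(a\,\Delta_{a\mathfrak a^{-1}}(M)\bigr)^{|\mathfrak n|^r}}{\prod'_{a\in\tilde V}\bigl(a\,\Delta_{a\tilde{\mathfrak a}^{-1}}(M)\bigr)},\tag{10}$$
$$\kappa_B=\sum_{\mathfrak b\in\tilde I}|\mathfrak b|^{r-1}-|\mathfrak n|^r\sum_{\mathfrak b\in I}|\mathfrak b|^{r-1}.\tag{11}$$

### Step 3. The leading term does not depend on $B$

*The exponent.* For $\operatorname{Re}s>1$, (5) gives
$$\sum_{a\in\tilde{\mathfrak a}\setminus\tilde V}|a\tilde{\mathfrak a}^{-1}|^{-s}=|\mathfrak n|^{1-s}\sum_{a\in\mathfrak a\setminus V}|a\mathfrak a^{-1}|^{-s}.$$
So the tails of the two zeta series cancel:
$$\zeta_{(\mathfrak n\mathfrak a^{-1})}(s)-|\mathfrak n|^{1-s}\zeta_{(\mathfrak a^{-1})}(s)=\sum_{\mathfrak b\in\tilde I}|\mathfrak b|^{-s}-|\mathfrak n|^{1-s}\sum_{\mathfrak b\in I}|\mathfrak b|^{-s}.$$
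This is an identity of rational functions in $q^{-s}$. At $s=1-r$ it says that $\kappa=\kappa_B$, which is an integer.

For positivity, use (5) to rewrite (11) as
$$(q-1)\,|\tilde{\mathfrak a}|^{r-1}\kappa=\sum_{x\in R}\ \sum_{a\in V}\bigl(|x+a|^{r-1}-|a|^{r-1}\bigr).\tag{12}$$
The minimality of $x$ gives $|a|\le\max(|x+a|,|x|)=|x+a|$. So every term is nonnegative, and the terms with $a=0\ne x$ are positive. Thus $\kappa>0$.

*The coefficient.* By (5), increasing $B$ multiplies the right side of (7) by the factors
$$\frac{\Delta_{\mathfrak n}(\Lambda)\,e_\Lambda(az)^{|\mathfrak n|^{r-1}}}{e_{\tilde\Lambda}(az)+e_{\tilde\Lambda}(xz)},$$
one for each $x\in R$ and each new element $a$ of $V$. By (8), numerator and denominator are polynomials in $1/t$.

Since $|x|<|a|$, the polynomial $e_{\tilde\Lambda}(xz)$ has smaller degree than $e_{\tilde\Lambda}(az)$. Moreover, $e_{\tilde\Lambda}(az)=\phi^\Lambda_{\mathfrak n}(e_\Lambda(az))$ has the same leading term as the numerator. So each factor is $1+O(t)$, and $c:=c_B$ is independent of $B$.

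By (10), $c$ is a nonzero constant times a product of integer powers of discriminant forms of rank $r-1$. It is therefore holomorphic and nowhere zero on $\Omega^{r-1}$, and a meromorphic modular form for $\mathrm{GL}(Y')$. Its weight is
$$\#\tilde V\,(|\mathfrak n|^{r-1}-1)-(q-1)\kappa-|\mathfrak n|^r(\#V-1)+(\#\tilde V-1).$$
Since $\#\tilde V=|\mathfrak n|\,\#V$, this equals $|\mathfrak n|^r-1-(q-1)\kappa$.

### Step 4. Convergence

Let $\mathcal X\subset\Omega^{r-1}$ be an affinoid, and let $\|\cdot\|$ be the maximum norm on $K_\infty^{r-1}$. By the definition of the standard affinoid covering of $\Omega^{r-1}$, there is $\gamma\ge1$ with
$$\gamma^{-1}\|y\|\le|y\omega'|\le\gamma\|y\|\qquad(y\in K_\infty^{r-1},\ \omega'\in\mathcal X).$$
The module $\mathfrak a^{-1}Y'$ is discrete and cocompact in $K_\infty^{r-1}$. So there is $d>0$, independent of $\omega'\in\mathcal X$, such that every class in $K_\infty M/M$ has a representative of absolute value at most $d$. Hence
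$$|e_M(w)|\le\rho:=d\prod_{y\in\mathfrak a^{-1}Y'}{}'\max\bigl(1,\gamma d/\|y\|\bigr)\qquad(w\in K_\infty M).\tag{13}$$
Here $\rho$ is finite, because almost all factors equal $1$.

By (2) and (13), the coefficient of $t^j$ in $S_{\mathfrak b}$ is bounded by $\rho^j$ on $\mathcal X$. Put $m=|\mathfrak b|^{r-1}$. Since $\phi_{\mathfrak b}^M$ is $\mathbb F_q$-linear, only exponents $j=m-q^i$ occur. They are all divisible by $q-1$, and the nonzero ones are at least $m/2$. Only finitely many $\mathfrak b$ have $m$ below a given bound, so both products in (3) converge formally in $u$.

Fix $\varepsilon\in|C^*|$ with $\rho\varepsilon<1$. In the Banach algebra of holomorphic functions on $\mathcal X\times\{|t|\le\varepsilon\}$, the element $S_{\mathfrak b}-1$ has norm at most $(\rho\varepsilon)^{m/2}$. So both products converge there, to units with constant term $1$. Letting $B\to\infty$ in (9) and using (6) proves (3) for $\omega'\in\mathcal X$ and $|t|\le\varepsilon$.

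It remains to see that this region is a full punctured neighbourhood of the boundary. Choose $z$ of least absolute value modulo $M$. Then $|1-z/\mu|\ge1$ for all $0\ne\mu\in M$, so $|t|\le1/\operatorname{dist}(z,K_\infty M)$. Thus the region contains all $z$ far from $K_\infty M$. Also, by (13) and the surjectivity of $e_M$, every value $0<|t|\le\varepsilon$ is attained at some $z\notin K_\infty M$. Hence (3) is the unique $u$-expansion of $\Delta_{\mathfrak n}$, and its order is $\kappa$. $\qquad\blacksquare$

**Remark.** Steps 1–3 did not require $|t|$ to be small. So (3) holds on all of $\Omega^r$ if the quotient is read as the limit of the truncations (9). Replacing $Y$ by $\mathfrak cY$ changes $\mathfrak a$ to $\mathfrak c\mathfrak a$ and leaves $M$ and $t$ unchanged. This covers the twisted forms $\Delta_{\mathfrak n}(\mathfrak cL)$ as well.

**Example.** Take $A=\mathfrak a=\mathbb F_q[T]$, $\mathfrak n=(T)$ and $B=1/q$. Then $V=0$ and $\tilde V=\mathbb F_qT^{-1}$, so $\kappa=1$ and $c=-T^{q-1}\Delta_{(T)}(\Lambda)^q$. We recover Basson's formula
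$$\Delta_T(L)=-\Delta_T(\Lambda)^q\,u\prod_{\mathfrak b}S_{\mathfrak b}(t)^{(q-1)(q^r-1)}.$$

## 4. Two complements

Neither is needed for the proof above.

### 4.1. The order in $u$ is the geometric order

In [G25, §§6–7] the choice of $u$ is justified by constructing tubular neighbourhoods. For vanishing orders a direct argument suffices.

We use the standard setting of [P] and [BBP]. The Satake compactification is the normal projective variety $\operatorname{Proj}$ of the ring of modular forms of type $0$ for $\mathrm{GL}(Y)$. These forms have weights divisible by $q-1$ and power series expansions in $u$. They include the Eisenstein series and Drinfeld module coefficients of every lattice $\mathfrak cL$. The boundary divisor $(\mathfrak a)$ is the prime divisor on which exactly the forms with zero constant term vanish.

*A local trivialization.* Choose a fractional ideal $\mathfrak c$ such that $\mathfrak cY'$ meets the last coordinate axis in $A$. The Eisenstein series $G=\sum'_{\lambda\in\mathfrak cL}\lambda^{1-q}$ has weight $q-1$ and constant term $\sum'_{\lambda\in\mathfrak c\Lambda}\lambda^{1-q}$.

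Multiply all entries of $\omega'$ except the last by a large element of $K_\infty$. Then all $\lambda\in\mathfrak c\Lambda\setminus\mathbb F_q$ satisfy $|\lambda|>1$, so the constant term has absolute value $1$. Thus $G$ does not vanish on the whole divisor. The geometric order of a form $f$ of weight $k$ is therefore that of the function $f/G^{k/(q-1)}$.

The local ring at the generic point of the divisor is a discrete valuation ring. The order in $u$ is a valuation on its fraction field, zero on its units and positive on its maximal ideal. So it is a positive integer multiple of the geometric order. It suffices to find one form of order exactly $1$ in $u$.

*A form of order one.* Put $N=\mathfrak a^{-1}L=Az\oplus M$. Passing to the limit in (E2) gives $e_N=E\circ e_M$, where
$$E(X)=X\prod_{a\in(A\setminus0)/\mathbb F_q^*}\left(1-\frac{X^{q-1}}{e_M(az)^{q-1}}\right).$$
By (8) for the lattice $N$, the series $e_M(az)^{1-q}$ has order $|a|^{r-1}$ in $u$. By (1) and (13), these series tend to $0$ in the Banach algebra of Step 4. Hence $E(X)\equiv X-uX^q\pmod{u^2}$.

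Fix a nonconstant $\theta\in A$, and put $\psi^N=\theta\phi^N_{\theta A}$ and $\psi^M=\theta\phi^M_{\theta A}$. Then $\psi^N\circ E=E\circ\psi^M$, since both sides send $e_M(w)$ to $e_N(\theta w)$. Modulo $u^2$ this gives
$$\psi^N(X)\equiv\psi^M(X)-u\,\psi^M(X)^q+\theta uX^q.$$
The coefficient of $X^{q|\theta|^{r-1}}$ in $\psi^N$ is therefore a modular form with expansion $-\Delta_\theta(M)^q\,u+O(u^2)$. So the two orders agree. $\qquad\blacksquare$

### 4.2. Division forms

For completeness we also recover the expansion of the division forms [G25, Theorem 9.13]. The computation is essentially Gekeler's, with Step 4 supplying the convergence.

Every nonzero class of $\tilde L/L$ has a representative $w=xz+y$ with $x\in R$ and $y\in\tilde\Lambda$. Applying (E2) to $\Lambda\subset L_B$ and letting $B\to\infty$ gives
$$e_L(w)=\bigl(e_\Lambda(xz)+e_\Lambda(y)\bigr)\prod_{a\in\mathfrak a}{}'\ \frac{e_\Lambda((x+a)z)+e_\Lambda(y)}{e_\Lambda(az)}.$$

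Put $t_{\mathfrak n}=1/e_{\mathfrak nM}(z)$, and apply (8) with $(\tilde{\mathfrak a},\mathfrak nM)$ in place of $(\mathfrak a,M)$. For $0\ne a\in\tilde{\mathfrak a}$, it shows that $e_\Lambda(az)$ is an $\mathbb F_q$-linear polynomial in $1/t_{\mathfrak n}$. Its degree is $|a\tilde{\mathfrak a}^{-1}|^{r-1}$, and its leading coefficient is $\ell_a=a\,\Delta_{a\tilde{\mathfrak a}^{-1}}(\mathfrak nM)$.

Adding the constant $e_\Lambda(y)$ preserves the leading term and keeps the roots inside $e_{\mathfrak nM}(K_\infty M)$. So the estimate of Step 4 applies to the normalized reciprocals of all these polynomials. For $|a|>B_0$, numerator and denominator have the same leading term, by additivity.

Hence $e_L(w)$ equals $F\,t_{\mathfrak n}^{-k}$ times a convergent product with constant term $1$. Here
$$F=\frac{\prod_{a\in V}\ell_{x+a}}{\prod'_{a\in V}\ell_a}\quad\text{if }x\ne0,\qquad F=e_\Lambda(y)\quad\text{if }x=0,$$
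$$k=|\tilde{\mathfrak a}|^{1-r}\sum_{a\in V}\bigl(|x+a|^{r-1}-|a|^{r-1}\bigr).$$
The form $F$ is nowhere zero on $\Omega^{r-1}$ and has weight $k-1$.

Put $\zeta_{x,\mathfrak a}(s)=\sum'_{v\in x+\mathfrak a}|v|^{-s}$. Cancelling tails by (5), as in Step 3, gives
$$k=|\mathfrak n\mathfrak a^{-1}|^{r-1}\bigl(\zeta_{x,\mathfrak a}(1-r)-\zeta_{0,\mathfrak a}(1-r)\bigr).$$
As in (12), $k>0$ exactly when $x\ne0$. $\qquad\blacksquare$

## References

- **[B]** D. Basson, *A product formula for the higher rank Drinfeld discriminant function*, J. Number Theory 178 (2017), 190–200; arXiv:1610.05976.
- **[BBP]** D. Basson, F. Breuer, R. Pink, *Drinfeld modular forms of arbitrary rank*, Mem. Amer. Math. Soc. (2024); arXiv:1805.12335, 1805.12337, 1805.12339.
- **[G85]** E.-U. Gekeler, *A product expansion for the discriminant function of Drinfeld modules of rank two*, J. Number Theory 21 (1985).
- **[G86]** E.-U. Gekeler, *Drinfeld Modular Curves*, Lecture Notes in Math. 1231, Springer, 1986.
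- **[G00]** E.-U. Gekeler, *Drinfeld modules and local fields of positive characteristic*, in *Invitation to Higher Local Fields* (2000); arXiv:math/0012154.
- **[G24]** E.-U. Gekeler, *Distributive properties of division points and discriminants of Drinfeld modules*, arXiv:2402.00545.
- **[G25]** E.-U. Gekeler, *On Drinfeld modular forms of higher rank VII: Expansions at the boundary*, J. Number Theory 269 (2025), 260–340; arXiv:2311.02131.
- **[Go]** D. Goss, *Basic Structures of Function Field Arithmetic*, Springer, 1996.
- **[K]** M. M. Kapranov, *On cuspidal divisors on the modular varieties of elliptic modules*, Math. USSR-Izv. 30 (1988).
- **[P]** R. Pink, *Compactification of Drinfeld modular varieties and Drinfeld modular forms of arbitrary rank*, Manuscripta Math. 140 (2013); arXiv:1008.0013.
- **[W]** F.-T. Wei, *On Kronecker terms over global function fields*, Invent. Math. 220 (2020); arXiv:1802.06987.

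Section and theorem numbers refer to the arXiv versions.
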